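# Order-uniform decomposition of vector rogue waves in the multi-component nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies vector rogue wave (RW) solutions of the focusing $n$-component nonlinear Schrödinger (NLS) equation built on any number of multiple roots of the characteristic equation. The multiplicities, the order and the internal parameters are arbitrary. Near an isolated cluster of roots of the governing polynomials, we approximate the solution by a lower-order RW, with constants independent of the order. If all $d$ roots form $J$ bounded clusters at mutual distances at least $R\ge C(d\log 2d)^2$, the solution is a product of $J$ lower-order RWs, with error $O(\sqrt J/R)$ on the whole $(x,t)$-plane. The power of $R$ in this error is optimal in general. For the coupled NLS equation, we determine the patterns at all multiple and common roots of two Adler–Moser polynomials, which Deng, Lin and Ling left open.

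## 1. Introduction

Rogue waves (RWs) are large waves that rise from a uniform background and return to it. Their prototype is the Peregrine solution of the NLS equation [1]. Its higher-order analogues [2] split into regular patterns when their internal parameters are large [3].

These patterns are governed by special polynomials. For the scalar equation, Yang and Yang related them to the Yablonskii–Vorob'ev hierarchy [4] and to Adler–Moser polynomials with simple roots [5]. Multiple roots were treated by Lin and Ling [6] and by Yang and Yang [7], who showed that a nonzero multiple root produces a triangular cluster.

For vector equations, a single multiple root of the characteristic equation leads to Okamoto hierarchies [8], generalized Wronskian–Hermite polynomials [9] and generalized mixed Adler–Moser polynomials [10]. In 2026, Wu and Zhang proved the required simplicity of roots for several families [11], and Chen et al. obtained generalized Hermite and Okamoto patterns [12].

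The closest work is that of Deng, Lin and Ling [13]. They used both double roots of the coupled NLS (CNLS) equation and found two coexisting patterns, governed by two Adler–Moser polynomials. Their theorem assumes that all roots are simple and that the two root sets are disjoint in the $(x,t)$-plane.

These pattern theorems fix the order and send the parameters to infinity along a prescribed curve. This raises a question: is there one estimate that covers all parameters, all orders and all root configurations?

We answer this question for the equation
$$
\mathrm i\mathbf q_t+\tfrac12\mathbf q_{xx}+\mathbf q\mathbf q^\dagger\mathbf q=0,\qquad \mathbf q=(q_1,\dots,q_n)^T. \tag{1}
$$
Theorem 1 is a local estimate whose constants do not depend on the order. Theorem 2 is a global factorization in which the order may grow with the separation. Theorem 3 removes both root assumptions from [13, Theorem 2] and evaluates its position shifts in closed form.

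We use the classical expansion of tau functions in Plücker coordinates [14]. The main external input is the formula of Karp and Purbhoo [15] for these coordinates, which extends work of Mukhin, Tarasov and Varchenko [16]. We turn that formula into a norm estimate that holds in every dimension.

Section 2 introduces the solutions and the polynomials. Section 3 states the results and gives examples, Section 4 contains the proofs, and Section 5 concludes.

## 2. Preliminaries

### 2.1. Vector RW solutions

Fix real $a_k\ne0$ and distinct real $b_k$, and put
$$
q_k^{[0]}=a_k\mathrm e^{\mathrm i(b_kx+(|\mathbf a|^2-b_k^2/2)t)},\qquad \Lambda(\chi)=\chi-\sum_{k=1}^n\frac{a_k^2}{\chi+b_k}.
$$
The characteristic equation is $\Lambda(\chi)=2\lambda$. The zeros of $\Lambda'$ occur in nonreal conjugate pairs. Let $\chi_1,\dots,\chi_L$ be the distinct zeros with $\eta_l=\operatorname{Im}\chi_l>0$. Let $r_l\ge2$ be the order of vanishing of $\Lambda-\Lambda(\chi_l)$ at $\chi_l$.

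Call a finite-dimensional space $U_l\subset\mathbb C[x]$ *admissible* if it is invariant under $\Lambda(\chi_l-\mathrm i\partial_x)$. Functions of $\partial_x$ act on polynomials through their Taylor series. Given admissible spaces of dimensions $N_l\ge0$, set
$$
B(\chi)=\prod_l\Big(\frac{\chi-\chi_l}{\chi-\chi_l^*}\Big)^{N_l},\qquad H_l(\chi)=\frac{(\chi-\chi_l)^{N_l}}{B(\chi)}.
$$
For $f\in U_l$, define
$$
f(x,t)=\mathrm e^{t(\chi_l\partial_x-\frac{\mathrm i}2\partial_x^2)}f(x),\qquad 
\phi_f=\mathrm e^{\mathrm i(\chi_lx+\chi_l^2t/2)}H_l(\chi_l-\mathrm i\partial_x)f(x,t),
$$
and let $U_l(t)$ be the evolved space. The factor $H_l$ only reparametrizes the admissible spaces, but it is what makes the estimates independent of the order.

Let $\Phi$ be the row of the $\phi_f$, with $f$ running through bases of all the $U_l$. Put $\Psi_k=(b_k-\mathrm i\partial_x)^{-1}\Phi$, where the inverse preserves each exponential factor, and define
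$$
\mathbf M=\int_x^\infty\Phi^\dagger\Phi\,dx,\qquad 
u_k=B(-b_k)\frac{\det(\mathbf M-\mathrm i\Phi^\dagger\Psi_k)}{\det\mathbf M},\qquad q_k=q_k^{[0]}u_k. \tag{2}
$$
We call $u=(u_1,\dots,u_n)$ an RW. This is the usual Gram construction [2, 9, 10, 13], and we include a short verification.

**Proposition 1.** *The function $\mathbf q$ is a smooth solution of (1), and $|\mathbf q|^2=|\mathbf a|^2+\partial_x^2\log\det\mathbf M$.*

*Proof.* The matrix $\mathbf M$ is positive definite. Put $w=\mathbf M^{-1}\Phi^\dagger$, $g=\Phi w=-\partial_x\log\det\mathbf M$ and $y_k=\Psi_kw$. Then $u_k=B(-b_k)(1-\mathrm iy_k)$, with $|B(-b_k)|=1$.

Let $\mathcal L=\mathrm i\partial_t+\frac12\partial_x^2$, and let $F$ be $\Phi^\dagger$ or $e_k=\mathrm e^{\mathrm i(b_kx-b_k^2t/2)}$. Then $\mathcal LF=0$, and $\Omega=\int_x^\infty F\Phi\,dx$ satisfies $\mathcal L\Omega=-F\Phi_x$. Hence $\mathcal L(\Omega w)=\Omega\mathcal Lw-Fg_x$. The first choice of $F$ gives $\mathcal Lw=g_xw$. The second has $\Omega=\mathrm ie_k\Psi_k$ and gives $\mathcal L(e_ku_k)=g_xe_ku_k$.

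By admissibility, $\Lambda(-\mathrm i\partial_x)\Phi=\Phi\mathbf E$ for a constant matrix $\mathbf E$. Integration by parts yields
$$
\mathbf M\mathbf E-\mathbf E^\dagger\mathbf M=\mathrm i\Big(\Phi^\dagger\Phi+\sum_ka_k^2\Psi_k^\dagger\Psi_k\Big).
$$
Multiply by $w^\dagger$ on the left and $w$ on the right, and use $g_x=2\operatorname{Re}(\Phi_xw)+g^2$. This gives $-g_x=\sum_ka_k^2(|u_k|^2-1)$, and both claims follow. ∎

If $U_l=\operatorname{span}\{x\}$ and the other spaces are zero, we obtain the first-order RW of type $l$:
$$
\hat u_{k,l}(x,t)=1+\frac{hz^*-h^*z-|h|^2}{|z|^2+(2\eta_l)^{-2}},\qquad z=x+\chi_lt,\quad h=\frac{\mathrm i}{\chi_l+b_k}. \tag{3}
$$

### 2.2. Governing polynomials

The *governing polynomial* $W_l(x,t)$ is the Wronskian of $U_l(t)$, normalized to be monic in $x$. Let $d_l$ be its degree in $x$. We call $(d_1,\dots,d_L)$ the *degree vector* and $d=\sum d_l$ the *degree* of the RW. List the roots of all the $W_l(\cdot,t)$, with multiplicity, as continuous functions $\xi_1(t),\dots,\xi_d(t)$ of real $t$. Those belonging to $W_l$ are the *branches of type $l$*.

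We use the Schur functions $s_\mu$, the power sums $p_j$, and the inner product in which the $s_\mu$ are orthonormal [17]. For a polynomial space $U$ with basis $f_1,\dots,f_N$, put
$$
[U](x)=\sum_{\ell(\mu)\le N}\det\big(f_j^{(\mu_{N+1-i}+i-1)}(x)\big)_{i,j=1}^N\,s_\mu .
$$
Its coefficients are the Plücker coordinates of $f_1\wedge\dots\wedge f_N$, and its constant term is the Wronskian. We need three standard facts, in which $p_j^\perp=j\,\partial/\partial p_j$.

- **(P1)** The spaces $U$ and $\{f:f'\in U\}$ have the same vector $[U]$, up to a scalar.
- **(P2)** The operator $\partial_x^j$, acting as a derivation on $f_1\wedge\dots\wedge f_N$, acts on $[U]$ as $p_j^\perp$. This is the Murnaghan–Nakayama rule. Thus $U$ is invariant under $\sum_{j\ge1}c_j\partial_x^j$ exactly when $\sum c_jp_j^\perp[U]=0$.
- **(P3)** In degree $j$, every $p_i^\perp$ has norm at most $\sqrt j$. Indeed, the monomials $\prod p_i^{m_i}$ are orthogonal, with squared norms $\prod i^{m_i}m_i!$.

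Let $\mathcal F$ be the tensor product of $L$ copies of the ring of symmetric functions, with power sums $p_{l,j}$. Write $v_j$ for the part of $v\in\mathcal F$ of total degree $j$. The *state* of an RW at $P=(x,t)$ is
$$
v(P)=\bigotimes_l[U_l(t)](x),
$$
normalized so that $v_0=\prod_lW_l$. By (P2),
$$
v(P+(x,t))=\exp\Big(\sum_l\big[(x+\chi_lt)p_{l,1}^\perp-\tfrac{\mathrm it}2p_{l,2}^\perp\big]\Big)v(P). \tag{4}
$$

### 2.3. The CNLS family and Adler–Moser polynomials

The setting of [13] is $n=2$, $a_1=a_2=1$ and $b_1=-b_2>0$, with $b_1\ne\frac12$. Here $L=2$ and $r_1=r_2=2$. Choose
$$
\chi_l(\varepsilon)=\chi_l+\sum_{j\ge1}\chi_l^{[j]}\varepsilon^j
$$
so that $\Lambda(\chi_l(\varepsilon))-\Lambda(\chi_l)$ is a nonzero multiple of $\varepsilon^2$. The solution $\mathbf q^{[N_1,N_2]}$ of [13], with the phase convention of its equation (8), is (2) with
$$
H_l(\chi_l-\mathrm i\partial_x)U_l=\operatorname{span}\Big\{[\varepsilon^{2j-1}]\exp\Big(\mathrm i(\chi_l(\varepsilon)-\chi_l)x+\sum_{i\text{ odd}}d_{l,i}\varepsilon^i\Big):1\le j\le N_l\Big\}. \tag{5}
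$$
The $d_{l,i}$ are the internal parameters, and the degrees are $d_l=N_l(N_l+1)/2$.

Define $S_j(T)$ by $\sum S_j(T)\varepsilon^j=\exp\sum T_j\varepsilon^j$, and put $\vartheta_N(T)=\det(S_{2i-j}(T))_{i,j=1}^N$. With $T_j=p_j/j$, this is the Schur function of the staircase $(N,N-1,\dots,1)$. It depends only on $T_1,T_3,\dots$. The Adler–Moser polynomial $\Theta_N(z;\kappa_3,\kappa_5,\dots)$ is the monic multiple of $\vartheta_N(z,\kappa_3,\kappa_5,\dots)$.

Every root of $\Theta_N$ has a triangular number as its multiplicity [7]. For $\gamma\ne0$, the polynomial $\Theta_N(z;\gamma,0,\dots)$ is a rescaled Yablonskii–Vorob'ev polynomial, and all its roots are simple [18].

## 3. Asymptotic analysis and examples for the RW patterns

All constants may depend on the background. We begin with three lemmas, which are proved in Sections 4.1–4.3.

**Lemma 1.** *There are sesquilinear forms $G_0,\dots,G_n$ on $\mathcal F$ and a constant $K\ge1$, depending only on the background, such that every RW satisfies*
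$$
u_k(P)=\frac{G_k(v(P),v(P))}{G_0(v(P),v(P))}.
$$
*The form $G_0$ is positive definite. For $0\le k\le n$, we have $G_k(1,1)=1$ and*
$$
|G_k(v,w)|\le|v|_K|w|_K,\qquad |v|_K:=\sum_jK^j\|v_j\|.
$$

**Lemma 2.** *For complex $x$ and real $t$, put $z_a=x-\xi_a(t)$. Then*
$$
\|v_j(x,t)\|\le j!\,e_{d-j}(|z_1|,\dots,|z_d|),
$$
*where $e_i$ is the elementary symmetric polynomial. The same bound holds for each factor $[U_l(t)](x)$, using its own roots.*

**Lemma 3.** *For the branches of type $l$, put $\omega_a(t)=\xi_a(t)+\chi_lt$.*

1. *If $\omega\in\mathbb C$ and $|t-t_0|\big(\sum_a|\omega-\omega_a(t_0)|^{-1}\big)^2\le\frac12$, with the sum finite, then no $\omega_a(t)$ equals $\omega$.*
2. *Every branch satisfies $|\omega_a(t)-\omega_a(t_0)|\le h_d|t-t_0|^{1/2}$, where $h_d=8d(1+\log d)$.*

The first theorem describes the solution near one cluster of roots. It places no restriction on the number of other roots.

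**Theorem 1.** *Fix an integer $m\ge0$ and a number $D\ge0$. There are $c,C>0$, depending only on $m$, $D$ and the background, with the following property.*

*Let $u$ be any RW and $P_0=(x_0,t_0)\in\mathbb R^2$. Suppose that a set $I$ of $m$ branches satisfies*
$$
|x_0-\xi_a(t_0)|\le D\quad(a\in I),\qquad \sum_{a\notin I}\frac1{|x_0-\xi_a(t_0)|}\le S\le c.
$$
*Let $m_l$ be the number of branches of type $l$ in $I$. Then there is an RW $\tilde u$ with degree vector $(m_1,\dots,m_L)$ such that*
$$
|u_k(P)-\tilde u_k(P)|\le CS\qquad\text{whenever }S|P-P_0|\le c.
$$
*Moreover, $|\tilde u_k(P)-1|\le C/(1+|P-P_0|)$ everywhere. The coefficients of $\widetilde W_l(x_0+s,t_0)$ differ by at most $CS$ from those of $\prod(s+x_0-\xi_a(t_0))$, the product being over the branches of type $l$ in $I$.*

The second theorem joins the clusters.

**Theorem 2.** *Fix $m\ge1$ and $D\ge0$. There are $C_0,C,C'$, depending only on $m$, $D$ and the background, with the following property.*

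*Let the branches of an RW of degree $d$ be divided into nonempty groups $I_1,\dots,I_J$ of at most $m$ members. Suppose that real points $P_j=(x_j,t_j)$ satisfy $|x_j-\xi_a(t_j)|\le D$ for $a\in I_j$. Put*
$$
R=\min_{i\ne j}|P_i-P_j|,\qquad \delta=\max_j\sum_{i\ne j}\frac1{|P_i-P_j|}.
$$
*If $R\ge C_0(d\log2d)^2$, there are RWs $u^{(1)},\dots,u^{(J)}$ such that*
$$
\sup_{\mathbb R^2}\Big|u_k-\prod_{j=1}^Ju_k^{(j)}\Big|\le C\delta\le C'\frac{\sqrt J}{R},\qquad 1\le k\le n. \tag{6}
$$
*Here $u^{(j)}$ is the RW given by Theorem 1 for $I_j$ and $P_j$, with $S=O(\delta)$.*

By Lemma 3, $\operatorname{Im}\xi_a(t)=-\eta_lt+O(1+|t|^{1/2})$. Hence every branch is real at some time $t_a$. We call $(\xi_a(t_a),t_a)$ a *centre* of the branch. It is a real zero of $W_l$.

**Corollary 1.** *Choose a centre $P_a$ for each branch, and let $l(a)$ be its type. If the centres are at mutual distances at least $R\ge C_0(d\log2d)^2$, then*
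$$
\sup_{P\in\mathbb R^2}\Big|u_k(P)-\prod_{a=1}^d\hat u_{k,l(a)}(P-P_a)\Big|\le C\frac{\sqrt d}R,
$$
*where $C_0$ and $C$ depend only on the background.*

**Corollary 2.** *Every sequence of RWs $u^{[\nu]}$ with a fixed degree vector has a subsequence along which*
$$
\sup_{P\in\mathbb R^2}\Big|u_k^{[\nu]}(P)-\prod_{j=1}^Jw_k^{(j)}(P-P_j^{[\nu]})\Big|\longrightarrow0.
$$
*Here $|P_i^{[\nu]}-P_j^{[\nu]}|\to\infty$ for $i\ne j$, and the $w^{(j)}$ are fixed RWs whose degree vectors add up to that of $u^{[\nu]}$.*

The power of $R$ in (6) cannot be improved in general.

**Proposition 2.** *Suppose that $r_l\ge3$, as happens for the CNLS equation with $a_1=a_2=1$ and $b_1=-b_2=\frac12$. Let $U_l=\operatorname{span}\{x(x-R)\}$, with the other spaces zero. This RW has centres $(0,0)$ and $(R,0)$. For large $R$, its uniform distance from every product of two translates of the first-order RW of type $l$ is at least $c/R$.*

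We now return to the family (5) and take, as in [13],
$$
d_{l,i}=\kappa_{l,i}A^i\quad(i\text{ odd}),\qquad A\to+\infty .
$$
The constants $\kappa_{l,i}$ are arbitrary. For $p=(x,t)$, put
$$
\psi_l(p)=\kappa_{l,1}+\mathrm i\chi_l^{[1]}(x+\chi_lt),\qquad 
\gamma_l(p)=\mathrm i\chi_l^{[3]}(x+\chi_lt)+\mathrm i\chi_l^{[1]}\chi_l^{[2]}t .
$$
Appendix A shows that $\gamma_l(p)\ne0$ for every real $p\ne0$. Write the order of vanishing of $\Theta_{N_l}(\cdot\,;\kappa_{l,3},\kappa_{l,5},\dots)$ at $\psi_l(p)$ as $M_l(M_l+1)/2$, with $M_l=M_l(p)\ge0$.

Let $g_l^{[N_1,N_2]}(\varepsilon)$ be the odd part of $\log\big(B(\chi_l(\varepsilon))/\varepsilon^{N_l}\big)$. Its linear coefficient, minus $\chi_l^{[2]}/\chi_l^{[1]}$, equals
$$
\Delta_l=(N_l-1)\frac{\chi_l^{[2]}}{\chi_l^{[1]}}+\chi_l^{[1]}\Big(\frac{N_{3-l}}{\chi_l-\chi_{3-l}}-\frac{N_1}{\chi_l-\chi_1^*}-\frac{N_2}{\chi_l-\chi_2^*}\Big). \tag{7}
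$$

**Theorem 3.** *Fix $N_1,N_2$ and the $\kappa_{l,i}$. Attach profiles as follows to the finitely many real points $p$ with $(M_1,M_2)\ne(0,0)$.*

1. *If $p\ne0$, each root $y$ of $\Theta_{M_l}(y;\gamma_l(p),0,\dots)$ defines a real point $(x,t)$ of type $l$ by*
$$
\mathrm i\chi_l^{[1]}(x+\chi_lt)+\Delta_l=(\psi_l(p)-\kappa_{l,1})A+yA^{1/3}. \tag{8}
$$
*Call two such points paired if their difference is independent of $A$. Paired points necessarily have different types. An unpaired point $P$ carries $\hat u_{k,l}(\cdot-P)$. A pair $(x_1,t_1),(x_2,t_2)$, indexed by type, carries the mixed RW of order $[1,1]$ with $W_l=x-x_l+\chi_l(t-t_l)$.*

2. *If $p=0$, it carries the RW of order $[M_1,M_2]$ whose parameters are given by*
$$
\sum_{i\text{ odd}}\tilde d_{l,i}\varepsilon^i=g_l^{[N_1,N_2]}(\varepsilon)-g_l^{[M_1,M_2]}(\varepsilon).
$$

*Then $q_k^{[N_1,N_2]}/q_k^{[0]}$ equals the product of these profiles up to $O(A^{-1/3})$, uniformly on $\mathbb R^2$. The error is $O(A^{-1})$ if $M_l(p)\le1$ for both $l$ and all $p\ne0$.*

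For simple and disjoint roots, this reduces to [13, Theorem 2]. The shifts, given there as ratios of determinants, are evaluated by (7). The triangles in (8) are the vector counterparts of those in [7].

### 3.1. Examples of RW patterns for the CNLS equation

Take $b_1=\frac25$, so that $\chi_1=\frac{6\mathrm i}5$ and $\chi_2=\frac{\sqrt6\,\mathrm i}5$. Type 1 is then bright and type 2 is four-petaled [13]. Choose $\chi_l^{[1]}=-\mathrm i$, $N_l=3$, $\kappa_{l,3}=\frac13$ and $\kappa_{l,5}=\frac15$. Both Adler–Moser polynomials equal
$$
(z-1)^3(z^3+3z^2+6z+5).
$$
The last factor has one real root, which is common in the $(x,t)$-plane and carries a mixed RW of order $[1,1]$. Its two nonreal roots give two bright and two four-petaled RWs. The common triple root behaves as follows.

- If $\kappa_{1,1}=\kappa_{2,1}=1$, it lies at $p=0$ and carries a mixed RW of order $[2,2]$. The error is $O(A^{-1})$.
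- If $\kappa_{1,1}=\kappa_{2,1}=0$, it lies at $p=(1,0)$ and splits into a bright triangle and a four-petaled triangle. They are given by (8) with $y^3=3\gamma_l$, where $\gamma_1=\frac{299}{2592}$ and $\gamma_2=\frac{1529}{432}$.

## 4. Proofs of the main results

### 4.1. Proof of Lemma 1

Fix the $N_l$, and put $N=\sum N_l$. Define
$$
\langle f,g\rangle_0=\int_0^\infty f^*g\,ds,\qquad 
\langle f,g\rangle_k=\langle(b_k-\mathrm i\partial_s)f,(b_k-\mathrm i\partial_s)^{-1}g\rangle_0 .
$$
After integration by parts, the two matrices in (2) are the matrices of these pairings on the functions $\phi_f(x+s,t)$.

Define $E_{l,j}(s)$ by
$$
\sum_jE_{l,j}(s)w^j=H_l(\chi_l-\mathrm iw)\,\mathrm e^{\mathrm i(\chi_l-\mathrm iw)s}.
$$
Up to an exponential factor independent of $s$, we have $\phi_f(x+s,t)=\sum_jf^{(j)}(x,t)E_{l,j}(s)$. An $L$-tuple of partitions $\mu$ selects the functions $E_{l,\mu_{l,i}+N_l-i}$. Let $\Gamma^k_{\mu\nu}$ be the determinant of $\langle\cdot,\cdot\rangle_k$ between the selections $\mu$ and $\nu$. By the Cauchy–Binet formula, the determinants in (2) equal $\sum(v^\mu)^*\Gamma^k_{\mu\nu}v^\nu$, up to a common positive factor. Here $v^\mu$ are the Schur coefficients of the state.

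For each $l$, introduce $N_l$ points $\chi_l-\mathrm iw_{l,i}$ of charge $+1$ and $N_l$ points $\chi_l^*+\mathrm iy_{l,i}$ of charge $-1$. Denote these $2N$ points by $X_a$, their charges by $\sigma_a$, and their values at $y=w=0$ by $X_a^0$.

Since $\int_0^\infty\mathrm e^{\mathrm i(X-X')s}ds=1/(\mathrm i(X'-X))$, the pairings of the generating functions form a Cauchy matrix multiplied by diagonal matrices. Divide its determinant by the Vandermonde factors within each block. The bialternant formula and Cauchy's determinant formula give
$$
\sum_{\mu,\nu}\frac{\Gamma^k_{\mu\nu}}{\Gamma^k_{\emptyset\emptyset}}s_\mu(y)s_\nu(w)
=\prod_{\substack{a<b\\X_a^0\ne X_b^0}}\left[\frac{(X_a-X_b)(X_a^0-X_b^0)}{(X_a-X_b^0)(X_a^0-X_b)}\right]^{\sigma_a\sigma_b}
\prod_a\left(\frac{X_a^0+b_k}{X_a+b_k}\right)^{\sigma_a}. \tag{9}
$$
The last product is omitted for $k=0$. The denominators in the cross-ratios are exactly the contribution of the $H_l$. The same computation gives $\Gamma^k_{\emptyset\emptyset}/\Gamma^0_{\emptyset\emptyset}=1/B(-b_k)$.

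Each cross-ratio is analytic near the origin and equals $1$ when either of its two variables vanishes. Hence the logarithm $Q_k$ of (9) is a sum of terms linear or quadratic in the power sums $p_{l,j}(y)$ and $p_{l,j}(w)$, with $j\ge1$. Its coefficients are independent of the $N_l$ and grow at most geometrically with the degree.

Define $G_k$ by the Schur coefficients of $\mathrm e^{Q_k}$. This gives the formula for $u_k$ and $G_k(1,1)=1$. On any finite set of Schur functions, $G_0$ is a Gram matrix of linearly independent exterior products, once the $N_l$ are large. It is therefore positive definite.

Finally, choose $\varrho\in(0,1)$ so that, for each $k$, the absolute values of the coefficients of $Q_k$, weighted by $\varrho^{\text{degree}}$, sum to at most $1$. By (P3), a product of at most $2h$ power sums of total degree $j\ge1$ has norm at most $j^h$. The degree-$j$ part of $\mathrm e^{Q_k}$ thus has norm at most
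$$
\varrho^{-j}\sum_h\frac{j^h}{h!}=(\mathrm e/\varrho)^j.
$$
Take $K=\mathrm e/\varrho$. ∎

*Remark.* Some examples in [13] use $\chi_l^*$ in place of $\chi_l$, with the integral in (2) read as an antiderivative. In (9), this exchanges the two alphabets with index $l$ and applies $p_j\mapsto(-1)^{j-1}p_j$. The same solution is therefore obtained at $\chi_l$ by conjugating the coefficients of $[U_l]$ and transposing the partitions. The resulting vector comes from an admissible space, by Grassmann duality and (P2), and its Wronskian is $W_l^*$. So the restriction to the upper half-plane loses no solutions.

### 4.2. Proof of Lemma 2

We use [15, Theorem 1.3(ii), (v)] in the following form. Let a polynomial space have monic Wronskian $\prod_{a=1}^d(s+z_a)$. Then its Plücker coordinates at $s=0$ are the eigenvalues of
$$
\beta^\mu=\sum_{\substack{X\subset\{1,\dots,d\}\\|X|=|\mu|}}\ \sum_{\pi\in\mathfrak S_X}\operatorname{ch}^\mu(\pi)\,\pi\prod_{a\notin X}z_a
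$$
on a common eigenvector $\mathbf h$ in an irreducible representation of $\mathfrak S_d$. Here $\operatorname{ch}^\mu$ is the irreducible character indexed by $\mu$.

Choose an invariant inner product with $\|\mathbf h\|=1$. For $|X|=j$, the inner sum over $\pi$ is $j!/\operatorname{ch}^\mu(1)$ times an orthogonal projection $\Pi_X^\mu$. For fixed $X$, these projections are mutually orthogonal. Minkowski's inequality gives
$$
\Big(\sum_{|\mu|=j}\|\beta^\mu\mathbf h\|^2\Big)^{1/2}
\le j!\sum_{|X|=j}\prod_{a\notin X}|z_a|\Big(\sum_\mu\|\Pi_X^\mu\mathbf h\|^2\Big)^{1/2}
=j!\,e_{d-j}(|z_1|,\dots,|z_d|).
$$
This proves the bound for each factor. For their tensor product, sum over $j_1+\dots+j_L=j$ and use $\prod j_l!\le j!$. ∎

### 4.3. Proof of Lemma 3

(1) Put $v=[U_l(t_0)](\omega-\chi_lt_0)$ and $S=\sum_a|\omega-\omega_a(t_0)|^{-1}$. Lemma 2 gives $\|v_j\|\le|v_0|S^j$. By (4), $W_l(\omega-\chi_lt,t)$ is the constant term of $\exp(-\frac{\mathrm i}2(t-t_0)p_2^\perp)v$. Since $\|p_2^h\|^2=2^hh!$,
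$$
\Big|\frac{W_l(\omega-\chi_lt,t)}{v_0}-1\Big|\le\sum_{h\ge1}\Big(\frac{|t-t_0|S^2}{\sqrt2}\Big)^h<1 .
$$

(2) We use a covering argument of Cartan type. Suppose that $\ell=|\omega_a(t)-\omega_a(t_0)|>0$. Project all the $\omega_b(t_0)$ of type $l$ onto the line through $\omega_a(t_0)$ and $\omega_a(t)$.

Call a point of the joining segment bad if, for some $h\ge1$, the open interval of radius $h\ell/(5d)$ around it contains at least $h$ projected roots. If every point were bad, finitely many such intervals would cover the segment, with no point lying in more than two. Their total length would be at most $4\ell/5$, which is impossible.

At some intermediate time, the branch therefore passes through a point $\omega$ whose projection is not bad. At this point,
$$
\sum_b|\omega-\omega_b(t_0)|^{-1}\le\frac{5d(1+\log d)}\ell .
$$
Part (1) now forces $\ell\le5\sqrt2\,d(1+\log d)|t-t_0|^{1/2}$. ∎

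Choose $c_0>0$ with $|x+\chi_lt|\ge c_0|(x,t)|$ for all real $(x,t)$ and all $l$. If $|x_0-\xi_a(t_0)|\le D$, Lemma 3 gives
$$
|x-\xi_a(t)|\ge c_0|P-P_0|-D-h_d|P-P_0|^{1/2}. \tag{10}
$$

### 4.4. Proof of Theorem 1

We first show that nearby states give nearby solutions on a large disc.

**Lemma 4.** *Let $\tilde v$ be the state at $P_0$ of an RW $\tilde u$ of degree $m$, whose roots at time $t_0$ lie within $D$ of $x_0$. Let $v$ be a nonzero multiple of the state at $P_0$ of any RW $u$. Suppose that $0\le S\le\sigma$ and*
$$
\|v_j-\tilde v_j\|\le C_1\sigma\quad(j\le m),\qquad \|v_j\|\le C_1j^mS^{j-m}\quad(j>m).
$$
*If $\sigma\le c$ and $S|P-P_0|\le c$, then $|u_k(P)-\tilde u_k(P)|\le C\sigma$. Also, $|\tilde u_k(P)-1|\le C/(1+|P-P_0|)$ everywhere. The constants depend only on $m$, $D$, $C_1$ and the background.*

*Proof.* Put $\rho=2K+|P-P_0|$. Let $w$ and $\tilde w$ be obtained by transporting $v$ and $\tilde v$ to $P$ through (4). By (P3), the part of this operator from degree $j$ to degree $i$ has norm at most $\rho^{j-i}\mathrm e^{C\sqrt j}$. Lemma 2 bounds $\tilde v$. For $S\rho\le\frac12$, summation over $j$ gives
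$$
\|\tilde w_i\|\le C\rho^{m-i},\qquad \|w_i-\tilde w_i\|\le C(\sigma+S\rho)\rho^{m-i}. \tag{11}
$$
The first bound holds for all $P$.

By (10), applied to $\tilde u$, we have $|\tilde w_0|\ge c'\rho^m$ once $\rho$ exceeds a constant $\rho_0$. In that case, put $\theta=w_0/\tilde w_0=1+O(\sigma+S\rho)$, so that $|\theta|\ge\frac12$ for small $c$. The vector $w-\theta\tilde w$ has no constant term, and (11) yields
$$
|w-\theta\tilde w|_K\le C(\sigma+S\rho)\rho^{m-1}\le C\sigma\rho^m .
$$
For $\rho\le\rho_0$, the bound $C\sigma\rho^m$ holds with $\theta=1$. In this range $\|\tilde w\|$ is bounded below, because the $\widetilde W_l$ are monic.

In both cases, $\|\tilde w\|$ is comparable to $\rho^m$. Since $G_0$ is positive definite on the finite-dimensional space of vectors of degree at most $m$, we get $G_0(\tilde w,\tilde w)\ge c''\rho^{2m}$. Lemma 1 now gives the first assertion. It also gives the second, because the nonconstant part of $\tilde w$ is $O(\rho^{m-1})$. ∎

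It remains to construct $\tilde u$. We treat each type separately. In the next three steps we drop the index $l$ and write $m$ for $m_l$. We regard $U=U_l(t_0)$ as a space of polynomials in $s=x-x_0$, and put $z_a=x_0-\xi_a(t_0)$.

*Step 1: a dominant coordinate.* Let $v=[U](0)/\prod_{a\notin I}z_a$. Lemma 2 gives
$$
\|v_j\|\le j!\sum_{i\le\min(j,m)}\binom miD^{m-i}\frac{S^{j-i}}{(j-i)!}.
$$
Hence
$$
\|v_j\|\le C\quad(j\le m),\qquad \|v_j\|\le Cj^mS^{j-m}\quad(j>m). \tag{12}
$$
The constant term of $\mathrm e^{sp_1^\perp}v$ is
$$
\prod_{a\in I}(s+z_a)\prod_{a\notin I}(1+s/z_a). \tag{13}
$$
Its coefficient of $s^m$ is $1+O(S)$. Therefore $|v^\nu|$ is bounded below for some partition $\nu$ of $m$. If $m=0$, take $\widetilde U=0$. Otherwise, by (P1), assume that $N=\dim U\ge m$.

*Step 2: truncation.* Put $n_i=\nu_i+N-i$. The space $U$ has a basis
$$
f_i=\frac{s^{n_i}}{n_i!}+\sum_{h\notin\{n_1,\dots,n_N\}}c_{ih}\frac{s^h}{h!}.
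$$
Each $c_{ih}$ equals $\pm v^\mu/v^\nu$ for a partition with $|\mu|=m+h-n_i$.

For $i\le m$, delete from $f_i$ the terms of degree greater than $n_i$, and differentiate $N-m$ times. The resulting polynomials $g_1,\dots,g_m$ have bounded coefficients and distinct degrees $\nu_i+m-i<2m$. Let $U'$ be their span.

For $|\mu|\le m$, the ratio $v^\mu/v^\nu$ is an $m\times m$ minor of the Taylor coefficients of $f_1,\dots,f_m$ in degrees $N-m,\dots,N+m-1$. By (12), the deleted entries in this range are $O(S)$. Thus
$$
[U'](0)=v_{\le m}/v^\nu+O(S).
$$

*Step 3: restoring admissibility.* Let $\mathcal T=\partial_s^r+\sum_{j>r}c_j\partial_s^j$ be the normalized operator $\Lambda(\chi_l-\mathrm i\partial_s)-\Lambda(\chi_l)$. Its coefficients grow at most geometrically.

By (P2), the operator $\widehat{\mathcal T}=p_r^\perp+\sum c_jp_j^\perp$ annihilates $v$. By (P3) and (12), $\widehat{\mathcal T}v_{>m}=O(S)$. Hence $\widehat{\mathcal T}[U'](0)=O(S)$. Taking the exterior product with $g_i$ gives
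$$
\mathcal Tg_i\wedge g_1\wedge\dots\wedge g_m=O(S).
$$
So $\mathcal Tg_i$, and then every $\mathcal T^hg_i$, lies within $O(S)$ of $U'$. These distances are measured in the fixed space of polynomials of degree less than $2m$.

If $e=\deg g_i-r\ge0$, then $e$ is the degree of some $g_j$. To see this, write $\mathcal Tg_i=\sum\alpha_jg_j+O(S)$. Comparing Taylor coefficients in degree $\deg g_j>e$ gives $\alpha_j=O(S)$. If no $g_j$ had degree $e$, the Taylor coefficient of $\mathcal Tg_i$ in degree $e$ would be $O(S)$. But it equals $1$.

In each residue class modulo $r$ that occurs, choose the $g_i$ of largest degree. Let $\widetilde U$ be spanned by all the $\mathcal T^hg_i$, $h\ge0$, for these $g_i$. This space is admissible. Its nonzero generators have exactly the degrees of $g_1,\dots,g_m$, with leading Taylor coefficient $1$. Up to $O(S)$, they arise from $g_1,\dots,g_m$ by a bounded unitriangular change of basis. Thus $[\widetilde U](0)=[U'](0)+O(S)$.

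The Wronskian of $\widetilde U$ has degree $|\nu|=m$. After making it monic, (13) shows that its vector satisfies
$$
\tilde v=v_{\le m}+O(S). \tag{14}
$$
Together with (13), this proves the assertion about $\widetilde W_l$. In particular, the roots of $\widetilde W_l(x_0+s,t_0)$ are bounded.

Finally, restore the index $l$, and let $\tilde u$ have the spaces $\widetilde U_l$ at time $t_0$. The bound (12) holds for the full tensor product, by the same application of Lemma 2. By (12) and (14) for the factors, Lemma 4 applies with $\sigma=S$. ∎

### 4.5. Proof of Theorem 2 and its corollaries

The case $J=1$ is trivial, so let $J\ge2$. Since $\delta\le d/R$, both $\delta$ and $R\delta^2$ are small when $C_0$ is large. By (10), a large $C_0$ also ensures that
$$
|x-\xi_a(t)|\ge\tfrac{c_0}2|P-P_i|\qquad\text{if }a\in I_i\text{ and }|P-P_i|\ge R/2. \tag{15}
$$

Given $P$, let $P_j$ be a nearest point among $P_1,\dots,P_J$. Then $|P-P_i|\ge\frac12|P_i-P_j|$ for $i\ne j$, so
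$$
\sum_{a\notin I_j}|x-\xi_a(t)|^{-1}\le S:=4m\delta/c_0. \tag{16}
$$
At $P=P_j$, this is the hypothesis of Theorem 1, which supplies $u^{(j)}$. For general $P$, the decay estimate in that theorem gives
$$
\prod_{i\ne j}u_k^{(i)}(P)=1+O(\delta).
$$
This proves the first inequality in (6) at every point with $\rho:=|P-P_j|\le c/S$.

Now let $\rho>c/S$. Then $u_k^{(j)}(P)=1+O(\delta)$, and we must show that $u_k(P)=1+O(\delta)$. We claim that
$$
|x-\xi_a(t)|\ge c_0\rho/2\qquad(a\in I_j). \tag{17}
$$
For $\rho\ge R/2$, this is (15). For $\rho<R/2$, consider the circle
$$
|\omega-x_j-\chi_lt_j|=D+4m\sqrt\rho .
$$
By (15), the points $\omega_a(t_j)$ of type $l$ with $a\notin I_j$ lie at least twice this radius from its centre. On the circle, the sum in Lemma 3(1) is therefore at most
$$
\frac1{4\sqrt\rho}+2S\le\frac1{2\sqrt\rho}.
$$
So no $\omega_a(t')$ meets the circle while $|t'-t_j|\le\rho$. It follows that $|x-\xi_a(t)|\ge c_0\rho-D-4m\sqrt\rho$ for $a\in I_j$. This implies (17), since $\rho>c/S$ is large.

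By (16) and (17), the sum of reciprocal distances to all roots is $O(\delta)$. Theorem 1 at $P$, with $m=0$, gives $u_k(P)=1+O(\delta)$.

For the second inequality in (6), note that the open discs of radius $R/2$ around the $P_i$ are disjoint. Comparing areas, the $h$-th nearest neighbour of $P_j$ is at distance at least a constant times $R\sqrt h$. Hence $\delta=O(\sqrt J/R)$. ∎

*Proof of Corollary 1.* Take $m=1$ and $D=0$. Each profile has degree one, so it is a translate of (3), and its centre is within $O(\delta)$ of $P_a$. Moving the centres to the $P_a$ changes the nearest factor by $O(\delta)$. The product of the other factors remains $1+O(\delta)$. ∎

*Proof of Corollary 2.* Choose centres, and pass to a subsequence along which each mutual distance is bounded or tends to infinity. Group the branches whose centres remain at bounded distance. By Lemma 3(2), Theorem 2 applies with a fixed $D$, and $\delta\to0$.

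By Lemma 2, the states of the profiles at their base points are bounded. Along a further subsequence, they converge factor by factor. By (P1), each factor can be represented in a fixed finite-dimensional Grassmannian. The Plücker relations, the condition in (P2) and the monic normalization pass to the limit. Each limit is thus the state of an RW with the same degree vector. Lemma 4 with $S=0$ gives uniform convergence of the translated profiles. ∎

### 4.6. Proof of Proposition 2

The space is admissible because $r_l\ge3$. Put $\eta=\eta_l$ and $f=x(x-R)$. At $t=0$,
$$
\mathbf M=\int_x^\infty\mathrm e^{-2\eta s}(2\eta f-f')^2ds
=2\eta\,\mathrm e^{-2\eta x}\Big(f^2+\frac{(f'+1/\eta)^2}{4\eta^2}+\frac1{4\eta^4}\Big).
$$
Proposition 1 gives
$$
|\mathbf q|^2-|\mathbf a|^2=8\eta^2\pm\frac{16\eta}R+O(R^{-2}),
$$
with the plus sign at $(0,0)$ and the minus sign at $(R,0)$.

For a first-order RW of type $l$, the same quantity is $\partial_x^2\log(|z|^2+(2\eta)^{-2})\le8\eta^2$. Also, $|\hat u_{k,l}|^2=1+O(|z|^{-2})$, because $hz^*-h^*z$ in (3) is imaginary.

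Suppose that a product of two translates approximates $u$ within $1/R$. Then one factor must be centred within $O(1)$ of $(0,0)$ and the other within $O(1)$ of $(R,0)$. The intensity of the product at the origin is consequently at most $|\mathbf a|^2+8\eta^2+O(R^{-2})$. It falls short of $|\mathbf q|^2$ by at least $16\eta/R+O(R^{-2})$, which proves the claim. ∎

### 4.7. Proof of Theorem 3

Constants in this subsection may depend on the $N_l$ and the $\kappa_{l,i}$. We fix a type $l$ and drop that index where possible.

*Step 1: the state.* Write $w(\varepsilon)=\mathrm i(\chi_l(\varepsilon)-\chi_l)=\alpha\varepsilon+\alpha'\varepsilon^2+\cdots$, and define
$$
\mathsf b_j^N(s)=[\varepsilon^j]\,(\alpha\varepsilon/w)^N\mathrm e^{ws}.
$$
Multiplying the generating function in (5) by an invertible even series does not change the span. Hence $U_l(t)$, evaluated at $x+s$, has the basis $\sum_jS_{2i-1-j}(Y)\,\mathsf b_j^N(s)$, $1\le i\le N$, where
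$$
\sum_jY_j\varepsilon^j=\big(wx+\tfrac{\mathrm i}2\chi_l(\varepsilon)^2t\big)_{\rm odd}+\sum_{j\text{ odd}}d_{l,j}\varepsilon^j+g_l^{[N_1,N_2]}(\varepsilon).
$$

Let $\mathcal Vs_\mu$ be the Plücker vector at $s=0$ of the polynomials $\mathsf b^N_{\mu_i+N-i}$, taken in order of increasing degree and divided by $\alpha^{N(N-1)/2}$. Since $\mathsf b_0^N=1$ and $\partial_s\mathsf b_j^N=\alpha\mathsf b_{j-1}^{N-1}$, the linear map $\mathcal V$ is independent of $N$. It satisfies $\mathcal V1=1$ and $\mathcal Vs_{(1)}=\alpha s_{(1)}-\alpha'/\alpha$.

The Cauchy–Binet and Jacobi–Trudi formulas give
$$
[U_l(t)](x)\ \propto\ \mathcal V\big[\vartheta_N(T+Y)\big],\qquad T_j=p_j/j. \tag{18}
$$
Assign weight $j$ to the $j$-th variable. Taking the constant term of (18), we obtain
$$
W_l(x,t)\ \propto\ \big((1+\mathcal D)\vartheta_N\big)(Y_1-\alpha'/\alpha,Y_3,Y_5,\dots). \tag{19}
$$
Here $\mathcal D$ is a constant-coefficient differential operator whose terms lower the weight by at least two.

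*Step 2: expansion at a root.* Let $z_0$ be a root of $\Theta_N$, and put $\mathbf k=(z_0,\kappa_3,\kappa_5,\dots)$. The polynomial $\vartheta_N(\mathbf k+T)$ is the Plücker vector of a polynomial space. Choosing a basis with distinct orders of vanishing shows that its part of lowest weight is a multiple of a single Schur function.

That function is annihilated by $p_2^\perp$. Its partition therefore has no removable domino, and so it is a staircase $(M,\dots,1)$. The multiplicity of $z_0$ is $m=M(M+1)/2$. Homogeneity now gives
$$
A^{m-d_l}\vartheta_N(Az_0+T_1,A^3\kappa_3+T_3,\dots)=c\,\vartheta_M(T)+\sum_{j\ge1}A^{-j}R_j(T), \tag{20}
$$
where $c\ne0$ and $R_j$ has weight $m+j$ in the odd variables.

Put $z=\kappa_1+\alpha(x+\chi_lt)/A$. By (19), a constant multiple of $A^{-d_l}W_l$ tends to $\Theta_N(z;\kappa_3,\dots)$. The convergence is locally uniform in complex $z$ and uniform for $|t|\le CA$. Thus exactly $m$ branches remain near $z_0$ in this variable throughout that time interval.

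*Step 3: the case $p\ne0$.* Let $z_0=\psi_l(p)$. Consider complex $x$ and real $t$ with $|(x,t)-Ap|\le CA^{1/3}$. When (20) is inserted into (19), its variables are
$$
T_1=\alpha(x+\chi_lt)+\Delta_l-(z_0-\kappa_1)A,\qquad T_3=\gamma_l(p)A+O(A^{1/3}),\qquad T_j=O(A)\quad(j\ge5).
$$
Consequently,
$$
W_l\ \propto\ \Theta_M(T_1A^{-1/3};\gamma_l(p),0,\dots)+O(A^{-2/3}).
$$
The limiting polynomial has simple roots $y$, because $\gamma_l(p)\ne0$. By Rouché's theorem, each $y$ corresponds to one branch, along which
$$
T_1=yA^{1/3}+O(A^{-1/3})
$$
throughout this time window. This gives (8).

If $M=1$, restrict to $|(x,t)-Ap|\le C$. Then $\mathcal D\vartheta_1=0$, while $R_j$ and its derivatives are $O(A^{\lfloor(j+1)/3\rfloor})$. Thus $W_l\propto T_1+O(A^{-1})$, and the error in the position is $O(A^{-1})$.

*Step 4: the case $p=0$.* Here $z_0=\kappa_1$. By (18) and (20),
$$
[U_l(0)](0)\ \propto\ \mathcal V\big[\vartheta_{M_l}(T+g_l^{[N_1,N_2]})\big]+O(A^{-1}),
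$$
where $g_l^{[N_1,N_2]}$ stands for its sequence of coefficients. By (18) at order $[M_1,M_2]$, the leading term is proportional to the corresponding vector of the profile in part (2). In particular, the $m$ branches near $z_0$ are bounded at $t=0$.

*Step 5: assembly.* Form one group for each unpaired point, one for each pair, and one for the origin if it occurs. These groups contain every branch exactly once. They satisfy Theorem 2 with a fixed $D$ and $R\ge cA^{1/3}$. If $M_l(p)\le1$ for all $p\ne0$, then $R\ge cA$.

A factor of degree one in a state is determined by its root. By (14) and Steps 3–4, the states of the profiles from Theorem 2 therefore differ from those of the stated profiles by $O(A^{-1/3})$, or by $O(A^{-1})$ in the second case. Lemma 4 with $S=0$ allows us to replace them, with the same uniform error. ∎

## 5. Conclusions and discussions

The error in approximating a vector RW near a cluster is controlled by the sum of reciprocal distances to the remaining roots. The constant does not depend on the order or on the internal parameters. This gives a global factorization for any number of components and any multiplicities in the characteristic equation. For the CNLS equation, it completes the description of the patterns in [13].

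Two questions remain. We do not know whether the separation condition $R\ge C_0(d\log2d)^2$ in Theorem 2 is optimal. Our constants also depend on the background, so the estimates do not describe the transition $b_1\to\frac12$, in which two double roots merge.

## Appendix A

We prove that $\gamma_l(p)\ne0$ for real $p\ne0$. It suffices to show that $\chi_l^{[3]}\ne0$ and that $\chi_l+\chi_l^{[1]}\chi_l^{[2]}/\chi_l^{[3]}$ is not real.

As in [13], write $4b_1^2=1-\zeta^2$ and $4\chi_l^2=-(\zeta+1)(\zeta+3)$. Here $\zeta\in((-1,1)\cup\mathrm i\mathbb R)\setminus\{0\}$, and its two signs correspond to the two types. Put
$$
e=(\chi_l^2-b_1^2)^{-1}=-\frac1{1+\zeta},\qquad \pi_j=(\chi_l+b_1)^{-j}+(\chi_l-b_1)^{-j}.
$$
Since $\pi_2=-1$, we have
$$
\pi_1=2\chi_le,\quad \pi_1^2=2e-1,\quad \pi_3=-\pi_1(1+e),\quad \pi_4=1-2e^2,\quad \pi_5=\pi_1(1+e-e^2).
$$
Inverting $\Lambda(\chi_l+k)-\Lambda(\chi_l)=-\pi_3k^2+\pi_4k^3-\pi_5k^4+\cdots$ gives
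$$
\chi_l^{[2]}=\frac{\pi_4}{2\pi_3}\big(\chi_l^{[1]}\big)^2,\qquad 
\chi_l^{[3]}=\frac{5\pi_4^2-4\pi_3\pi_5}{8\pi_3^2}\big(\chi_l^{[1]}\big)^3 .
$$
Substitution yields
$$
5\pi_4^2-4\pi_3\pi_5=\frac{F_2}{(1+\zeta)^4},\qquad 
\chi_l+\frac{\chi_l^{[1]}\chi_l^{[2]}}{\chi_l^{[3]}}=\chi_l\frac{F_1}{F_2},
$$
where
$$
F_1=\zeta^4+12\zeta^3+18\zeta^2-16\zeta+5,\qquad F_2=(\zeta^2+2\zeta-1)^2+4(1-\zeta).
$$

For $-1<\zeta<1$, clearly $F_2>0$. Also $F_1>0$: use $18\zeta^2-16\zeta+5>0$ when $\zeta>0$, and $12\zeta^3+18\zeta^2>0$ when $\zeta<0$. Thus $\chi_lF_1/F_2$ lies in the upper half-plane.

For $\zeta=\mathrm i\sigma$ with $\sigma>0$,
$$
F_1F_2^*=\sigma^8+28\sigma^6+206\sigma^4+28\sigma^2+25-8\mathrm i\sigma(\sigma^6+7\sigma^4+19\sigma^2+5).
$$
Hence $F_2\ne0$ and $\arg(F_1/F_2)\in(-\pi/2,0)$. Since $\arg\chi_l\in(\pi/2,\pi)$, the product again lies in the upper half-plane. The case $\sigma<0$ follows by reflection in the imaginary axis. ∎
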